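\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Ism}{\operatorname{Ism}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\diam}{\operatorname{diam}}

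\title[Countable dense subgroups of automorphism groups]{Countable dense subgroups of automorphism groups of homogeneous posets, graphs and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a countable ultrahomogeneous structure $M$, let $\mH(M)$ be the class of countable groups that embed densely in $\Aut(M)$. We study this class when $M$ is the generic poset, a countable Urysohn space, or a transitive structure with free amalgamation, such as the random graph. We show that every such class contains all countable acylindrically hyperbolic groups without non-trivial finite normal subgroups. We then construct, for each $M$, a simple $2$-generated dense subgroup of $\Aut(M)$ which is dense in none of the other automorphism groups under consideration. Hence the classes $\mH(M)$ are pairwise incomparable unless the automorphism groups coincide. This answers two questions of Fima, Le Ma\^itre, Melleray and Moon.
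\end{abstract}

\maketitle

\section{Introduction}

This paper is about the countable groups which occur as dense subgroups of $\Aut(M)$, where $M$ is a countable ultrahomogeneous structure. We write $\mH(M)$ for the class of all groups isomorphic to such a subgroup. When $M$ is a pure set, $\mH(M)$ is the class of \emph{highly transitive} groups.

Many of the earliest examples were free groups. Dense free subgroups were found by McDonough \cite{McD} for the pure set, by Macpherson \cite{Mac} for the random graph, by Glass, McCleary and Rubin \cite{GMR} for the generic poset, and by Cameron and Vershik \cite{CV} for the rational Urysohn space. G\l\k{a}b, Gordinowicz and Strobin \cite{GGS} used Schmerl's classification \cite{Sch} to show that the free group of rank two lies in $\mH(M)$ for every countably infinite ultrahomogeneous poset $M$. Their paper is our starting point: we ask which groups can replace the free group, and how the answer depends on $M$.

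For the pure set, Hull and Osin \cite{HO} proved that a countable acylindrically hyperbolic group is highly transitive as soon as it has no non-trivial finite normal subgroup. Much less has been known for other structures. Fima, Moon and Stalder \cite{FMS} treated many groups acting on trees in the case of the random graph. Fima, Le Ma\^itre, Melleray and Moon \cite{FLMM} extended this to bounded Urysohn spaces, and treated free products of two infinite groups in the case of the rational Urysohn space. Dense locally finite subgroups are studied in \cite{EGLM}.

Two questions are raised in the introduction of \cite{FLMM}. The first is how the class $\mH(\U_S)$ varies with the distance set $S$: whether these classes coincide, and whether there are non-trivial inclusions between them. It is shown there that the finitary symmetric group belongs to $\mH(\U_S)$ only if $|S|=2$. The second is whether every countable dense subgroup of the isometry group of the complete Urysohn space $\U$ belongs to $\mH(\U_{\Q_{\geq0}})$.

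We work with the family $\fM$ which consists of the following structures.
\begin{itemize}
\item[(a)] The \emph{generic poset} $\D$, that is, the Fra\"iss\'e limit of all finite posets.
\item[(b)] The \emph{Urysohn spaces} $\U_S$, that is, the Fra\"iss\'e limits of the finite metric spaces with distances in $S$. As in \cite{FLMM}, $S\subseteq[0,\infty)$ is countable, $0\in S\neq\{0\}$, and either $S$ is closed under addition, or $S$ has a maximum and is closed under addition truncated at this maximum.
\item[(c)] The \emph{free structures}, that is, the Fra\"iss\'e limits with transitive automorphism group of free amalgamation classes in finite relational languages. Examples are the random graph, the random hypergraphs, and Henson's graphs and digraphs.
\end{itemize}

Our first theorem extends the theorem of Hull and Osin to all of them.

\begin{theorem}\label{A}
Let $M\in\fM$. A countable acylindrically hyperbolic group belongs to $\mH(M)$ if and only if it has no non-trivial finite normal subgroup.
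\end{theorem}

This applies to mapping class groups of closed orientable surfaces of genus at least $3$, to $\operatorname{Out}(F_n)$ for $n\geq3$, and to all non-elementary torsion-free hyperbolic groups. The last class includes groups with property (T), which have no non-trivial action on a tree.

Theorem \ref{A} might suggest that $\mH(M)$ hardly depends on $M$. The opposite is true, because some dense subgroups remember the structure. A point is \emph{periodic} for $g$ if its $\langle g\rangle$-orbit is finite.

\begin{theorem}\label{B}
Let $M\in\fM$ and let $\Gamma_0$ be a non-elementary torsion-free hyperbolic group. Then $\Gamma_0$ has a simple, torsion-free, $2$-generated quotient $\Gamma$ which embeds densely in $\Aut(M)$ in such a way that the following holds.
\begin{enumerate}
\item If $M\neq\D$, then every $g\neq1$ has only finitely many periodic points, and every proper subgroup of $\Gamma$ has a finite orbit on $M$.
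\item If $M=\D$, then every $g\neq1$ has a least periodic point $g^-$ and a greatest periodic point $g^+$, and $g^-\leq h^+$ whenever $g,h\neq1$ generate a proper subgroup of $\Gamma$.
\end{enumerate}
\end{theorem}

In case (i) every maximal subgroup of $\Gamma$ is the stabilizer of a finite subset of $M$. So every primitive action of the countable group $\Gamma$ extends to a continuous action of $\Aut(M)$. From Theorem \ref{B} we determine all inclusions between our classes.

\begin{theorem}\label{C}
Let $M,N\in\fM$. Then $\mH(M)\subseteq\mH(N)$ if and only if $\Aut(M)$ and $\Aut(N)$ are isomorphic as permutation groups. In fact the group $\Gamma$ of Theorem \ref{B} lies in $\mH(N)$ only in this case.
\end{theorem}

For instance, there are Kazhdan groups which are dense in the automorphism group of the random graph, or of the generic poset, and are not highly transitive. Theorem \ref{C} settles the first question of \cite{FLMM}. Corollary \ref{cor} answers the second in the negative.

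Both constructions approximate an action by prescribing it on larger and larger finite subsets of $M$. For the pure set and a fixed group, this is the strategy of \cite{HO}, which is credited there to earlier work of Bahturin--Olshanskii and Chaynikov. In place of small subgroups we have to control \emph{subsets} of the group, such as $\{g:x\leq gy\}$. The scheme behind Theorem \ref{B} is Olshanskii's construction of Tarski monsters as limits of hyperbolic groups \cite{Ol}. We use it through a theorem of Minasyan \cite{Min}, stated as Theorem \ref{Minasyan}. Rigidity of multiply transitive actions was obtained for other groups, by different methods, in \cite{LM}.

\section{Preliminaries}

Fix $M\in\fM$. The group $\Aut(M)$ carries the topology of pointwise convergence on the discrete set $M$. As in \cite{GGS}, $\Ism(M)$ is the set of isomorphisms between finite substructures of $M$. A subgroup is dense if and only if every $p\in\Ism(M)$ extends to one of its elements.

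All our classes have strong amalgamation. So $M$ has \emph{no algebraicity}: the pointwise stabilizer of a finite set has only infinite orbits outside this set. The same is then true in every dense subgroup. We use Neumann's lemma: if all orbits of a permutation group are infinite, then any finite set can be moved off any other.

A relational structure is \emph{irreducible} if any two of its points lie in a common related tuple. A finite structure belongs to a free amalgamation class if and only if all its irreducible substructures do.

The group $\Aut(M)$ is primitive, since all its non-trivial orbital graphs are connected. For $\D$ this is clear. In the other cases, given two pairs of distinct points, form a long cycle in which one edge is a copy of the first pair and the remaining edges are copies of the second. With the (truncated) path metric, or with no further relations, it embeds in $M$.

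The following convention lets us treat all cases together:
\begin{center}
\emph{the symbol $\leq$ between points denotes the order if $M=\D$, and equality otherwise.}
\end{center}
We say that $y$ is \emph{between} $x$ and $z$ if $x\leq y\leq z$.

Let $A\subseteq M$ be finite and non-empty. Let $X$ be a $\Gamma$-set with $A\subseteq X$ and $X=\Gamma A$. We call the sets $gA$ \emph{sheets}. They generate a $\Gamma$-invariant structure on $X$, as follows.
\begin{itemize}
\item[(a)] If $M=\D$, draw an arrow $ga\to gb$ whenever $a<b$ in $A$. Put $x\leq y$ if there is a directed path, possibly empty, from $x$ to $y$.
\item[(b)] If $M=\U_S$, join $ga$ to $gb$ by an edge of length $d(a,b)$ whenever $a\neq b$ in $A$. Take the path metric, truncated at $\max S$ if $S$ is bounded. Only finitely many lengths occur, so its values lie in $S\cup\{\infty\}$.
\item[(c)] If $M$ is free, the related tuples of $X$ are the translates of the related tuples of $A$.
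\end{itemize}

\begin{definition}
The triple $(\Gamma,X,A)$ is a \emph{model} if this structure induces on $A$ the structure inherited from $M$, and moreover $X$ is a poset in case (a), and all finite substructures of $X$ embed in $M$ in case (c). The \emph{control set} of the model is
\[
T=U\cup U^{-1},\qquad\text{where }U=\{s\in\Gamma:a\leq sb\text{ for some }a,b\in A\}.
\]
A model $(\Gamma',X',A')$ \emph{extends} $(\Gamma,X,A)$ if $A\subseteq A'$ and we are given a homomorphism $\Gamma\to\Gamma'$ and an equivariant map $X\to X'$ which is the identity on $A$.
\end{definition}

Note that $T$ contains every $s$ with $sA\cap A\neq\emptyset$, and that the map $X\to X'$ preserves $\leq$. The \emph{trivial model} has $A=\{a\}$ and consists of one free orbit. Its control set is $\{1\}$.

\begin{proposition}\label{limit}
Let $(\Gamma_n,X_n,A_n)$ be successive extensions with all maps $\Gamma_n\to\Gamma_{n+1}$ onto. Assume that
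\begin{enumerate}
\item every point of $M$ lies in some $A_n$;
\item for all $g\in\Gamma_0$ and $a\in M$ there is $n$ such that $a\in A_n$ and $ga\in A_n$ in $X_n$;
\item every $p\in\Ism(M)$ has domain and range in some $A_n$ and is the restriction of an element of $\Gamma_n$.
\end{enumerate}
Then the direct limit of the sets $X_n$ is $M$, and the direct limit of the groups $\Gamma_n$ acts on $M$ by automorphisms, with dense image in $\Aut(M)$.
\end{proposition}

\begin{proof}
Each $A_n$ injects into the direct limit. By (ii) every point of $X_n$ is eventually mapped into some $A_k$, so by (i) the limit is $M$. A finite tuple and its image under $g$ lie in some $A_n$, and $g$ is an automorphism of $X_n$. Thus $g$ preserves the structure of $M$. Density is (iii).
\end{proof}

\section{Extensions of models}

Suppose that structures of one of our three kinds are glued along a tree, adjacent pieces being identified along a common finite substructure. The structure generated on the union is of the same kind and contains each piece as a substructure. This is the usual amalgamation of posets, of metric spaces or of free structures, iterated. If $x\leq y$ lie in different pieces, then there is a chain from $x$ to $y$ which meets, in order, all the gluing sets between these pieces.

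In this section $(\Gamma,X,A)$ is a model with control set $T$.

\begin{lemma}\label{point}
\begin{enumerate}
\item Let $z\in M\setminus A$. Adding a free orbit $\Gamma z$ to $X$ gives a model $(\Gamma,X\sqcup\Gamma z,A\cup\{z\})$. It contains $X$ as a substructure and has control set $T$.
\item Let $x=ga\in X\setminus A$, where $a\in A$. Then $x$ can be identified with a point of $M\setminus A$ so that $(\Gamma,X,A\cup\{x\})$ is a model. The relation $\leq$ is unchanged, and the new control set is contained in $\{1,g\}T\{1,g^{-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Glue $g(A\cup\{z\})$ to $X$ along $gA$ for each $g\in\Gamma$. Every arrow at $z$ has its other end in $A$, so the control set does not change.

(ii) Unless $x$ is at distance $\infty$ from $A$, the substructure $A\cup\{x\}$ of $X$ embeds in $M$ over $A$. The new sheets then generate the same structure on $X$ as the old ones. If $x$ is at distance $\infty$ from $A$, choose a positive $L\in S$ with $L\geq\diam A$, and identify $x$ with a point of $M$ at distance $L$ from all points of $A$. A path which uses a new edge has length at least $L$, and every path from $x$ to $A$ uses one. So the distances in $A\cup\{x\}$ are correct. The last claim is immediate.
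\end{proof}

For $R\subseteq\Gamma$, let $R[t]$ be the set of elements of $\Gamma*\langle t\rangle$ with a normal form
\begin{equation}\label{nf}
s=s_0t^{e_1}s_1\cdots t^{e_k}s_k,\qquad k\geq1,\quad e_i=\pm1,
\end{equation}
in which all $s_i$ belong to $R$. Here ``normal'' means that $s_i\neq1$ whenever $0<i<k$ and $e_i=-e_{i+1}$. When two normal forms are multiplied, only one new coefficient appears, and it is the product of a coefficient of each. Hence, if $1\in R$, then
\begin{equation}\label{prod}
(R\cup R[t])^m\subseteq R^m\cup R^m[t].
\end{equation}

\begin{lemma}\label{letter}
Let $p\in\Ism(M)$ have domain and range in $A$. There is a model $(\Gamma*\langle t\rangle,X',A)$ which contains $X$ as a substructure and in which $t$ extends $p$. Its control set is contained in $T\cup T[t]$.
\end{lemma}

\begin{proof}
Take a copy $hX$ of $X$ for each coset $h\Gamma$ in $\Gamma*\langle t\rangle$, and identify $ht\cdot a$ with $h\cdot p(a)$ for all $h$ and all $a\in\dom p$. This is a gluing along the Bass--Serre tree, so we obtain a model.

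Let $a\leq sb$ with $a,b\in A$. If $s\in\Gamma$, then $s\in T$. Otherwise write $s$ as in \eqref{nf}, and put $h_0=1$ and $h_i=s_0t^{e_1}\cdots s_{i-1}t^{e_i}$. The copies $h_0X,\dots,h_kX$ form a geodesic in the tree. The gluing set between $h_iX$ and $h_{i+1}X$ lies in $h_is_iA\cap h_{i+1}A$. So there are $a_i,b_i\in A$ with
\begin{equation}\label{chain}
a_0=a,\quad b_k=b,\quad a_i\leq s_ib_i\text{ in }X,\quad h_is_ib_i=h_{i+1}a_{i+1}.
\end{equation}
Thus all $s_i$ lie in $T$. The set $T\cup T[t]$ is symmetric, which ends the proof.
\end{proof}

\begin{lemma}\label{quotient}
There is $m=m(A)\geq1$, depending only on the structure $A$, with the following property. If $K$ is a normal subgroup of $\Gamma$ and $K\cap T^m=\{1\}$, then $(\Gamma/K,X/K,A)$ is a model. Its control set is the image of $T$.
\end{lemma}

\begin{proof}
Since $K\cap T=\{1\}$, the set $A$ injects into $X/K$. Paths in $X/K$ lift to $X$, with any prescribed starting point. In particular two points of $X/K$ satisfy $\leq$ if and only if some of their lifts do, which gives the claim about the control set. Note that if two sheets $gA$ and $g'A$ meet, then $g^{-1}g'\in T$.

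(a) A directed path from $a$ to $b$ in $X/K$, where $a,b\in A$, lifts to a directed path from $a$ to $ub$ with $u\in K$. Then $u\in T$, so $u=1$. Thus no new relation appears on $A$. No directed cycle appears either, since every point is a translate of a point of $A$. So $m=1$ works.

(b) A path of length less than $\diam A$ has at most $j$ edges, where $j$ depends only on $A$. If such a path joins $a$ to $b$ in $X/K$, it lifts to a path from $a$ to $ub$ with $u\in K\cap T^{j+1}$. For $m=j+1$ we get $u=1$, so no distance in $A$ decreases.

(c) Take $m=4$. If $u\in K$ and $y$ is joined to $uy$ by a sequence of at most three successively meeting sheets, then a conjugate of $u$ lies in $T^4$, so $u=1$. Let $V$ be the union of the sheets containing a point $x$. It follows that $V$ injects into $X/K$. Suppose that the image of a tuple $(y_1,\dots,y_r)$ from $V$ is related. Then some tuple $(y_1,u_2y_2,\dots,u_ry_r)$ with $u_i\in K$ is related in $X$, and so lies in a sheet. Three sheets join $y_i$ to $u_iy_i$, through $x$ and $y_1$. Hence $u_i=1$, and $V$ embeds in $X/K$ as a substructure. The image of $A$, and every irreducible substructure of $X/K$, is contained in the image of such a set $V$. The claim follows.
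\end{proof}

\section{Acylindrically hyperbolic groups}

In this section $\Gamma$ is a countable acylindrically hyperbolic group without non-trivial finite normal subgroups. Fix a non-elementary acylindrical action of $\Gamma$ on a hyperbolic Cayley graph $Z$ (see \cite{Os}), and a vertex $o$. Every loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. By \cite[Lemma 5.6]{Hull} we can choose $g$ so that $E:=E(g)=\langle g\rangle$. Then $E$ is malnormal \cite[Corollary 6.6]{DGO}.

For a translate $Y=hEo$ and $x,y\in Z$, let $d_Y(x,y)$ be the diameter of the union of the nearest-point projections of $x$ and $y$ to $Y$. These functions are symmetric and equivariant, satisfy the triangle inequality, and agree with $d$ on $Y$. We need two standard facts (see \cite[Sections 4.5 and 6.1]{DGO} and \cite{BBF}). There is $\xi>0$ such that for all $x,x'\in Z$:
\begin{itemize}
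\item[(P1)] $d_Y(x,x')\leq d(x,x')+\xi$;
\item[(P2)] if $Y,Y'$ come from distinct cosets of $E$, and $y\in Y$, $y'\in Y'$, then $d_Y(x,y')\leq\xi$ or $d_{Y'}(x,y)\leq\xi$.
\end{itemize}
The first holds because $Y$ is quasiconvex. The second is the Behrstock inequality, a consequence of the uniform bound on the projection of $Y'$ to $Y$.

Put
\[
\ell(h)=\sup_Y d_Y(o,ho).
\]
This function is finite, symmetric and subadditive. We call a subset of $\Gamma$ \emph{small} if $\ell$ is bounded on it. Finite sets are small, and small sets are closed under inverses, finite unions and products. Closely related sets appear in \cite[Section 5]{Os} and \cite{HO}.

\begin{lemma}\label{admissible}
Let $r\geq0$ and $w=c_0g^{n_1}c_1\cdots g^{n_k}c_k$ with $k\geq1$. Assume that $\ell(c_i)\leq r$ for all $i$, that $c_i\notin E$ for $0<i<k$, and that $d(o,g^{n_i}o)>2r+4\xi$ for all $i$. Then $w\neq1$ and
\[
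\ell(w)\leq\max_i d(o,g^{n_i}o)+2r+2\xi.
\]
\end{lemma}

\begin{proof}
For $1\leq i\leq k$ let $h_i=c_0g^{n_1}\cdots g^{n_{i-1}}c_{i-1}$, and put $Y_i=h_iEo$, $p_i=h_io$, $q_i=h_ig^{n_i}o$. Put also $q_0=o$ and $p_{k+1}=wo$. Consecutive $Y_i$ come from distinct cosets, and $d_Y(q_i,p_{i+1})\leq r$ for all $i$ and $Y$.

We claim that $d_{Y_i}(o,p_i)\leq r+\xi$. This is clear for $i=1$. If it holds for some $i<k$, then
\[
d_{Y_i}(o,p_{i+1})\geq d(p_i,q_i)-2r-\xi>\xi.
\]
By (P2) we get $d_{Y_{i+1}}(o,q_i)\leq\xi$, and the claim holds for $i+1$. Symmetrically, $d_{Y_i}(q_i,wo)\leq r+\xi$. Hence
\[
2\xi<d_{Y_i}(o,wo)\leq d(p_i,q_i)+2r+2\xi.
\]
By (P1), $w\neq1$.

Now let $Y$ be any other translate and let $y\in Y$. Let $i$ be the largest index with $d_{Y_i}(o,y)>\xi$, or $i=0$ if there is none. Then $d_Y(o,q_i)\leq\xi$. If $i<k$, then $d_{Y_{i+1}}(o,y)\leq\xi$, so $d_{Y_{i+1}}(wo,y)>\xi$, and (P2) gives $d_Y(p_{i+1},wo)\leq\xi$. The last inequality is trivially true for $i=k$. Therefore $d_Y(o,wo)\leq r+2\xi$.
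\end{proof}

\begin{lemma}[Key Lemma]\label{keyA}
For every small $R\subseteq\Gamma$ there is a homomorphism $\varphi:\Gamma*\langle t\rangle\to\Gamma$, equal to the identity on $\Gamma$, such that $\varphi(R[t])$ is small and does not contain $1$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma\setminus E$. Put $r=\sup_R\ell+2\ell(x)$, and choose $J$ such that $g^j\in R$ implies $|j|\leq J$. Take $n\geq J$ so large that $d(o,g^jo)>2r+4\xi$ whenever $|j|\geq n$. Define
\[
\varphi(t)=g^nxg^nxg^n.
\]
Apply $\varphi$ to a normal form \eqref{nf} with coefficients in $R$. The middle powers of $g$ coming from two consecutive letters $t^e$ and $t^{e'}$ are separated by a block $x^eg^{en}s_ig^{e'n}x^{e'}$. There are three cases.
\begin{itemize}
\item If $s_i\notin E$, we leave the block as it is.
\item If $s_i=g^j$ and $e=e'$, the block equals $x^eg^{2en+j}x^e$.
\item If $s_i=g^j$ and $e=-e'$, then $j\neq0$ and the block equals $x^eg^jx^{-e}$. We treat it as a single coefficient. It lies outside $E$ by malnormality.
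\end{itemize}
We obtain a product as in Lemma \ref{admissible}, in which all exponents have absolute value between $n$ and $3n$. That lemma gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Starting from the trivial model, we build successive extensions $(\Gamma,X_n,A_n)$ with small control sets. We meet the countably many requirements of Proposition \ref{limit} one at a time. Requirements (i) and (ii) are met by Lemma \ref{point}, which keeps the control set small.

Let $p\in\Ism(M)$. Put its domain and range into $A$, and let $T$ be the resulting control set. Apply Lemma \ref{letter}, and let $T'$ be the new control set. Let $m=m(A)$ and take $\varphi$ from Lemma \ref{keyA} for $R=T^m$. By \eqref{prod} we have $(T')^m\subseteq R\cup R[t]$, so $\ker\varphi\cap(T')^m=\{1\}$. Lemma \ref{quotient} gives a model whose group is $\Gamma$ again, whose control set $\varphi(T')$ is small, and in which $\varphi(t)$ extends $p$.

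We add one more requirement for each $h\neq1$: add a free orbit $\Gamma z$ by Lemma \ref{point}(i), and then put $hz$ into $A$. The points $z$ and $hz$ stay distinct, so the limit action is faithful.

Conversely, let $h\neq1$ belong to a dense subgroup, and let $ha\neq a$. The stabilizer of $a$ moves $ha$ to infinitely many points, so $h$ has infinitely many conjugates. Hence a dense subgroup has no non-trivial finite normal subgroup.
\end{proof}

\section{Rigid dense subgroups}

In this section ``hyperbolic group'' means a non-elementary torsion-free hyperbolic group with a chosen finite generating set. In a quotient we use the image of this set, and in $\Gamma*\langle t\rangle$ we add $t$ to it. In such a group the centralizer of an element $g\neq1$ is the unique maximal cyclic subgroup containing $g$, and it is malnormal.

We use the following special case of \cite[Theorem 1]{Min}. (In a torsion-free hyperbolic group every non-cyclic subgroup is a $G$-subgroup in the sense of \cite{Ol}.)

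\begin{theorem}[Minasyan]\label{Minasyan}
Let $\Gamma$ be a hyperbolic group, $H$ a non-cyclic subgroup, and $Q\subseteq\Gamma$ a quasiconvex subset. Assume that $H\not\subseteq P_1Q^{-1}QP_2$ for all finite $P_1,P_2\subseteq\Gamma$. Then there is an epimorphism $\varphi$ from $\Gamma$ onto a hyperbolic group $\bar\Gamma$ such that:
\begin{itemize}
\item[(M1)] $\varphi(H)=\bar\Gamma$;
\item[(M2)] $\varphi$ is an isometry on $Q$ for the word metrics;
\item[(M3)] two elements of $Q$ with conjugate images are conjugate in $\Gamma$;
\item[(M4)] for $q\in Q$, the centralizer of $\varphi(q)$ is the image of the centralizer of $q$.
\end{itemize}
\end{theorem}

Two properties of models will be carried through the construction.

\begin{definition}
A model $(\Gamma,X,A)$ with $\Gamma$ hyperbolic is \emph{convex} if there is a finite $F\subseteq X$ with the following property. Whenever $a,b\in A$ and $a\leq sb$, there are a geodesic $1=v_0,\dots,v_k=s$ in $\Gamma$ and points $z_i\in v_iF$ such that
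\[
a\leq z_0\leq z_1\leq\dots\leq z_k\leq sb.
\]
\end{definition}

\begin{definition}
Let $C$ be a maximal cyclic subgroup of $\Gamma$. A point $x\in X$ is \emph{$C$-recurrent} if $x\leq cx$ for some $c\in C\setminus\{1\}$. An \emph{anchor} of $C$ is a finite $C$-invariant set $B\subseteq X$, containing a fixed point of $C$, such that every $C$-recurrent point is between two points of $B$. If $M=\D$, we also require $B$ to be a chain. We call $B$ an anchor of each non-trivial element of $C$ as well.
\end{definition}

If $B$ is an anchor of $C$, then $hB$ is an anchor of $hCh^{-1}$. An extension \emph{preserves anchors} if, whenever $B$ is an anchor of $C$, the image of $C$ is a maximal cyclic subgroup and the image of $B$ is an anchor of it.

\begin{lemma}\label{convex}
Let $(\Gamma,X,A)$ be convex, with control set $T$.
\begin{enumerate}
\item For every $r$ there is a finite $F_r\subseteq X$ with the following property. Let $a\leq sb$ with $a,b\in A$, and let $w_1,\dots,w_k\in\Gamma$ be within distance $r$ of points which lie in this order on a geodesic from $1$ to $s$. Then there are $z_i\in w_iF_r$ with $a\leq z_1\leq\dots\leq z_k\leq sb$.
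\item The set $T^m$ is quasiconvex for every $m$.
\item For every maximal cyclic subgroup $C$ there is a finite $F'\subseteq X$ such that every $C$-recurrent point is between two points of $CF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Geodesics with the same endpoints fellow-travel. So we may take for $F_r$ the union of the translates of $F$ by a large enough ball of $\Gamma$.

(ii) Write $F\subseteq PA$ with $P\subseteq\Gamma$ finite. In the definition of convexity, $a\leq z_i$ shows that $v_iP$ meets $U$, and $z_i\leq sb$ shows that $s^{-1}v_iP$ meets $U^{-1}$. So every element of $T$ is joined to $1$ by a geodesic in a fixed neighbourhood of $T$. Since polygons are thin and $1\in T$, each $T^m$ is quasiconvex.

(iii) Let $x=ua$ with $a\in A$, and let $x\leq cx$ with $1\neq c\in C$. Then $x\leq c^nx$ for all $n\geq1$. For large $n$, a geodesic from $u$ to $c^nu$ passes within distance $r$ of $C$, where $r$ depends only on $C$. By (i), translated by $u$, there is $z\in CF_r$ with $x\leq z\leq c^nx$. Hence $c^{-n}z\leq x\leq z$.
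\end{proof}

\begin{lemma}\label{preserve}
When applied to a convex model, the extensions of Lemmas \ref{point} and \ref{letter} give convex models and preserve anchors.
\end{lemma}

\begin{proof}
We first check convexity. In Lemma \ref{point}(i), every relation other than $z\leq z$ is an old relation with an arrow possibly added at each end. So it suffices to add $z$ to $F$. In Lemma \ref{point}(ii), every new relation is a translate of an old one, and the endpoints of the corresponding geodesic move by a bounded amount. So Lemma \ref{convex}(i) applies. In Lemma \ref{letter}, we concatenate the geodesics and the chains given by the relations $a_i\leq s_ib_i$ of \eqref{chain}. The result is a geodesic of the free product with a suitable chain.

Now let $B$ be an anchor of $C$. The subgroup $C$ remains maximal cyclic, and $\leq$ is unchanged on $X$. Let $x$ be a new point with $x\leq cx$, where $1\neq c\in C$. The new model is glued along a tree in which $X$ is a vertex fixed by $c$. Let $\varepsilon$ be the edge at this vertex which leads towards the pieces containing $x$. Edge stabilizers are trivial, so $c\varepsilon\neq\varepsilon$. Hence there are points $y,y'\in X$ in the gluing set of $\varepsilon$ with
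\[
x\leq y\leq cy'\leq cx.
\]
Then $y'\leq x\leq y$. It follows that $y\leq cy$ and $y'\leq cy'$, so $y$ and $y'$ are recurrent in $X$. Therefore $x$ is between two points of $B$.
\end{proof}

\begin{lemma}\label{anchor}
Let $(\Gamma,X,A)$ be convex and let $C$ be a maximal cyclic subgroup of $\Gamma$. There is a convex extension with the same group which preserves anchors and in which $C$ has an anchor.
\end{lemma}

\begin{proof}
We may assume that $C$ has no anchor yet. By Lemmas \ref{point}(ii) and \ref{preserve}, we may also assume that $A$ contains the set $F'$ of Lemma \ref{convex}(iii).

If $M\neq\D$, add an orbit $\Gamma z\cong\Gamma/C$, where $z\in M\setminus A$ is chosen as follows. In the free case, $z$ is in no relation with the points of $A$. In the metric case, $z$ is at distance $L$ from all of them, where $L\in S$ is positive and $L\geq\diam A$. This gives a model with finite part $A\cup\{z\}$.

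If $M=\D$, first add an orbit $\Gamma z^+\cong\Gamma/C$ with $z^+$ above all of $A$. Then add an orbit $\Gamma z^-\cong\Gamma/C$ with $z^-$ below all of $A\cup\{z^+\}$. The added points are maximal and minimal respectively, so each step gives a model and does not change the order on the old points.

In both cases, two distinct points of the same new orbit never satisfy $\leq$. So a new point, say $hz$, is $C'$-recurrent only if $C'\cap hCh^{-1}\neq\{1\}$, that is, only if $C'=hCh^{-1}$. Since conjugates of $C$ had no anchor, all old anchors are preserved. By malnormality, the only new $C$-recurrent points are $z$, or $z^+$ and $z^-$.

If $M\neq\D$, the old $C$-recurrent points are periodic and lie in $CF'$, so there are finitely many of them. Together with $z$ they form an anchor. If $M=\D$, then $CF'$ lies between $z^-$ and $z^+$, so $\{z^-,z^+\}$ is an anchor.

It remains to check convexity. If $s\in C$, a geodesic from $1$ to $s$ stays close to $C$, so for the relation $z\leq sz$ we can use the constant chain $z$. The same applies to $z^{\pm}$. The other new relations created by $z^+$ have the form $a\leq sz^+$ with $a\in A$. Then $a\leq scb\leq sz^+$ for some $c\in C$ and $b\in A$. A geodesic from $1$ to $s$ first fellow-travels a geodesic from $1$ to $sc$, and afterwards stays within a bounded distance of $sC$. On the first part we use Lemma \ref{convex}(i) for $a\leq scb$, and on the second the constant chain $sz^+$. The step which adds $z^-$ is dual.
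\end{proof}

We say that a set $B$ is \emph{apart from} a set $B'$ if there are no $b\in B$ and $b'\in B'$ with $b\leq b'$.

\begin{lemma}[Key Lemma]\label{keyB}
Let $(\Gamma,X,A)$ be convex. Let $g,h\in\Gamma\setminus\{1\}$ have anchors $B,B'$, with $B$ apart from $B'$. Then there is a convex extension $(\bar\Gamma,\bar X,A)$, preserving anchors, in which $\bar\Gamma$ is a quotient of $\Gamma$ generated by the images of $g$ and $h$.
\end{lemma}

\begin{proof}
Let $H=\langle g,h\rangle$. This group is not cyclic, since otherwise a fixed point in $B$ would be between two points of $B'$. Let $m=m(A)$ and $Q=T^m$. By Lemma \ref{convex}(ii), $Q$ is quasiconvex.

\emph{Step 1: Theorem \ref{Minasyan} applies.} Suppose that $H\subseteq P_1T^{2m}P_2$ with $P_1,P_2$ finite. The elements $g$ and $h$ have no common fixed point at infinity. So, for large $n$, the successive partial products of
\[
w=(g^nh^n)^{4m}
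\]
form a quasi-geodesic with constants independent of $n$. Write $w=p_1s_1\cdots s_{2m}p_2$ with $s_j\in T$ and $p_i\in P_i$. Since polygons are thin, the quasi-geodesic can be cut into at most $2m$ consecutive pieces, each of which fellow-travels a subsegment of a translate of a geodesic from $1$ to some $s_j$. The fellow-travelling constant does not depend on $n$. One of the pieces contains a subpath labelled $g^nh^ng^n$, and we translate this subpath so that it starts at $1$.

By Lemma \ref{convex}(i), there are a finite set $F_r$ independent of $n$ and a monotone sequence of points $z_v\in vF_r$, indexed by the partial products $v$ of $g^nh^ng^n$. Take $n\geq|F_r|$. In each of the three blocks $g^n$, $h^n$, $g^n$, two of the points $z_v$ come from the same element of $F_r$. They are comparable, and one is the image of the other under a non-trivial power of $g$, of $g^nhg^{-n}$, or of $(g^nh^n)g(g^nh^n)^{-1}$ respectively. So they are recurrent. We obtain a monotone sequence $y_1,y_2,y_3$ such that $y_1$ is between two points of $B$, $y_2$ is between two points of $g^nB'$, and $y_3$ is between two points of $g^nh^nB$.

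If $y_1\leq y_2$, then $b\leq g^nb'$ for some $b\in B$ and $b'\in B'$. If $y_3\leq y_2$, then $h^nb\leq b'$ for some $b\in B$ and $b'\in B'$. Since $gB=B$ and $hB'=B'$, both cases contradict the assumption that $B$ is apart from $B'$.

\emph{Step 2: the quotient is a convex model.} Let $\varphi:\Gamma\to\bar\Gamma$ be given by Theorem \ref{Minasyan}, and put $\bar X=X/\ker\varphi$. By (M2), $\ker\varphi\cap T^m=\{1\}$, so $(\bar\Gamma,\bar X,A)$ is a model by Lemma \ref{quotient}. Every relation $a\leq\bar sb$ in $\bar X$ lifts to a relation $a\leq sb$ in $X$ with $\varphi(s)=\bar s$. Here $s\in T$, so $s$ and $\bar s$ have the same length by (M2). Thus the geodesic and the chain for $s$ project to a geodesic and a chain for $\bar s$.

\emph{Step 3: anchors are preserved.} Let $C$ have an anchor. After a conjugation, $C$ fixes a point of $A$, and so $C\subseteq T\subseteq Q$. By (M2) and (M4), $\varphi(C)$ is a maximal cyclic subgroup. It is enough to show that every $\varphi(C)$-recurrent point is the image of a $C$-recurrent point.

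Suppose that $\varphi(u)a\leq\varphi(cu)a$ in $\bar X$, where $a\in A$ and $1\neq c\in C$. Then there is $s\in T$ with $a\leq sa$ in $X$ and $\varphi(s)=\varphi(u^{-1}cu)$. By (M3), $s=v^{-1}cv$ for some $v\in\Gamma$. Now $\varphi(uv^{-1})$ centralizes $\varphi(c)$, so by (M4) we have $\varphi(u)=\varphi(c'v)$ for some $c'\in C$. Our point is the image of $c'va$, and
\[
c'va\leq c'vsa=c\,(c'va).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with the trivial model of $\Gamma_0$, which is convex. Choose a maximal cyclic subgroup $C=\langle g_1\rangle$ and give it an anchor $B$ by Lemma \ref{anchor}. The trivial model has no recurrent points, so we can take $F'=\emptyset$, and $B$ is $\{z\}$ or $\{z^-,z^+\}$. Choose $u\notin C$ and put $g_2=ug_1u^{-1}$. Then $B$ is apart from the anchor $uB$ of $g_2$. Put $uB$ into $A$, so that this remains true in all further extensions.

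We now build successive convex extensions which preserve anchors, meeting the following countably many requirements one at a time.
\begin{itemize}
\item Requirements (i) and (ii) of Proposition \ref{limit} are met by Lemma \ref{point}.
\item Given $p\in\Ism(M)$, put its domain and range into $A$ and apply Lemma \ref{letter}. Then apply Lemma \ref{keyB} to $g_1$ and $g_2$. The composite of the two homomorphisms is onto.
\item Given $g,h\in\Gamma_0$ whose present images are non-trivial, give them anchors by Lemma \ref{anchor}. If the first anchor is apart from the second, apply Lemma \ref{keyB} to $g$ and $h$.
\end{itemize}
Let $\Gamma$ be the direct limit of the groups. It is a torsion-free quotient of $\Gamma_0$, generated by $g_1$ and $g_2$. By Proposition \ref{limit} it acts on $M$ with dense image.

Let $1\neq g\in\Gamma$. The image in $M$ of an anchor of $g$ is a non-empty finite $g$-invariant set. A periodic point of $g$ in $M$ is already periodic at some finite stage, so it is between two points of this set. If $M\neq\D$, the set is therefore exactly the set $P(g)$ of periodic points of $g$. If $M=\D$, it is a chain whose ends are the least and the greatest periodic points $g^-$ and $g^+$. In both cases $g$ acts non-trivially, so the action is faithful.

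Let $g,h\neq1$ generate a proper subgroup. Then their anchors were not apart when the pair was treated. If $M=\D$, this gives $g^-\leq h^+$, which proves (ii). If $M\neq\D$, it gives $P(g)\cap P(h)\neq\emptyset$. In this case let $H$ be a proper subgroup and $1\neq g\in H$. For every $h\in H$ we have
\[
P(g)\cap hP(g)=P(g)\cap P(hgh^{-1})\neq\emptyset.
\]
By Neumann's lemma $H$ has a finite orbit, which proves (i).

Finally, let $g\neq1$. By density there is $h$ with $P(g)\cap hP(g)=\emptyset$, respectively with $hg^+<g^-$. Then $g$ and $hgh^{-1}$ generate $\Gamma$. Hence $\Gamma$ is simple.
\end{proof}

\section{The classes $\mH(M)$}

\begin{proof}[Proof of Theorem \ref{C}]
Isomorphic permutation groups have the same dense subgroups. For the converse, let $\Gamma\leq\Aut(M)$ be as in Theorem \ref{B}, and suppose that $\Gamma$ is also embedded densely in $\Aut(N)$. Then $\Gamma$ acts primitively on $N$, and its point stabilizers are non-trivial.

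Assume first that $M\neq\D$. The stabilizer $\Gamma_y$ of a point $y\in N$ is a maximal subgroup, and it has a finite orbit $P\subseteq M$. So it equals the setwise stabilizer of $P$. We may therefore identify $N$ with the set of translates of $P$.

Suppose that $|P|\geq2$. For each $x\in P$, Neumann's lemma applied to $\Gamma_x$ gives translates $P_x,P_x'\neq P$ with $P_x\cap P_x'=\{x\}$. An element of $\Gamma$ which fixes the finitely many points $P_x,P_x'$ of $N$ also fixes the point $P$. This is impossible, because $N$ has no algebraicity. So $P$ is a singleton, and $M$ and $N$ are isomorphic $\Gamma$-sets. Passing to closures, we see that $\Aut(M)$ and $\Aut(N)$ are isomorphic permutation groups.

Assume now that $M=\D$. For $y,y'\in N$ put
\[
y\prec y'\iff g^+<h^-\text{ for some non-trivial }g\in\Gamma_y,\ h\in\Gamma_{y'}.
\]
By Theorem \ref{B}(ii), any two non-trivial elements $h,h'$ of the same point stabilizer satisfy $h^-\leq (h')^+$. Hence $\prec$ is irreflexive and transitive. It is non-empty, because some element of $\Gamma$ moves $g^-$ above $g^+$. It is $\Gamma$-invariant, and so it is $\Aut(N)$-invariant.

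In a Urysohn space any two points are exchanged by an isometry, so there is no such relation. In a free structure, any pair $y\prec y'$ gives a directed $4$-cycle of copies of $(y,y')$, so again there is none. Thus $N=\D$.
\end{proof}

\begin{corollary}\label{cor}
Every countable acylindrically hyperbolic group without non-trivial finite normal subgroups embeds densely in $\Iso(\U)$. On the other hand, $\Iso(\U)$ has a finitely generated dense subgroup which does not belong to $\mH(\U_{\Q_{\geq0}})$.
\end{corollary}

\begin{proof}
The completion of $\U_{\Q_{\geq0}}$ is $\U$, and $\Aut(\U_{\Q_{\geq0}})$ is dense in $\Iso(\U)$ by \cite{CV}. So the first claim follows from Theorem \ref{A}.

The same two facts hold for the set $S$ of non-negative dyadic rationals, by the same approximation: rounding all distances up to multiples of a small $\varepsilon\in S$ preserves metrics and partial isometries. So the group given by Theorem \ref{B} for $\U_S$ is dense in $\Iso(\U)$. Suppose that it belongs to $\mH(\U_{\Q_{\geq0}})$. By Theorem \ref{C} there is a bijection $\theta:S\to\Q_{\geq0}$ which preserves, in both directions, the triples of side lengths of triangles. The possible third sides of a triangle with sides $a,a$ are the distances in $[0,2a]$, so $\theta$ preserves the order. The largest possible third side of a triangle with sides $a,b$ is $a+b$, so $\theta$ is additive. But $1$ is not divisible by $3$ in $S$, a contradiction.
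\end{proof}

\section{Remarks}

\begin{remark}
For $M\neq\D$, the group $\Gamma$ of Theorem \ref{B} remembers $\Aut(M)$ outside the family $\fM$ as well. Suppose that $\Gamma$ is dense in a closed subgroup $G$ of $S_\infty$. Some open subgroup of $G$ meets $\Gamma$ in a proper subgroup, which preserves a non-empty finite set $P\subseteq M$. So the stabilizer of $P$ is open in the topology that $G$ induces on $\Gamma$. Two suitable translates of $P$ meet in a single point, so the stabilizers of points of $M$ are open too. Hence the inclusion of $\Gamma$ in $\Aut(M)$ extends to a continuous homomorphism $G\to\Aut(M)$ with dense image.
\end{remark}

\begin{remark}
Apart from the pure set and $\D$, the infinite posets in Schmerl's list are the antichains of $n$ rational chains $\B_n$ and the rational chains of $n$-element antichains $\mC_n$, where $n\leq\omega$.

Theorem \ref{A} also holds for $\B_\omega$. Run its proof for the pure set, attaching a copy of $(\Q,<)$ equivariantly to each point of $X$. Given a finite partial isomorphism of $\B_\omega$, extend it to isomorphisms between whole chains, and use these to glue the fibres in Lemma \ref{letter}. In Lemma \ref{quotient} the kernel acts freely on $X$, so the fibres pass to the quotient.

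Theorem \ref{A} fails for all the remaining posets. Indeed, let $p$ be an odd prime and consider $\Z/p*\Z/p$. If $n<p$, then $\Aut(\B_n)$ has no element of order $p$. The group $\Aut(\mC_n)$ maps continuously onto the torsion-free group $\Aut(\Q,<)$, so it has no dense subgroup generated by elements of finite order.
\end{remark}

\begin{remark}
The automorphism groups of the random graph and of the rational Urysohn space have dense locally finite subgroups \cite{EGLM}. In contrast, \emph{every} dense subgroup of $\Aut(\D)$ contains a free group of rank two. To see this, take eight points $l_s,u_s$ indexed by the letters $s\in\{f^{\pm1},g^{\pm1}\}$, whose only strict relations are $l_s<u_{s'}$ for $s'\neq s^{-1}$. The conditions $sl_s=u_s$ define a non-empty open set of pairs $(f,g)$. For such a pair, a reduced word $w=s_1\cdots s_k$ satisfies $wu_{s_k}>u_{s_1}$. The points $u_s$ form an antichain, so $w\neq1$.
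\end{remark}

\end{document}
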